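# Exact p-adic formulas for truncated Apéry-type series, and Sun's conjectures on the series for ζ(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one p-adic analytic function of four variables that evaluates exactly the truncations of several Apéry-type series. These include the series for ζ(4), the Leshchiner and Bailey–Borwein–Bradley generating series, and Zeilberger's series for ζ(2). We deduce four conjectures of Z.-W. Sun and a conjecture of Kh. and T. Hessami Pilehrood, each modulo a higher power of p than was conjectured.

## 1. Introduction

Throughout, $p\ge5$ is a prime, $c_k=\binom{2k}{k}$, and $B_n$ is the $n$th Bernoulli number. A congruence modulo $p^m$ means that the difference lies in $p^m\mathbb Z_p$. Put
$$H_n(a_1,\dots,a_r)=\sum_{0<k_1<\dots<k_r\le n}k_1^{-a_1}\cdots k_r^{-a_r},\qquad H(\cdots)=H_{p-1}(\cdots).$$
We study the sums
$$S=\sum_{k=1}^{p-1}\frac1{k^4c_k},\quad T=\sum_{k=1}^{p-1}\frac{H_{k-1}(2)}{k^2c_k},\quad S^*=\sum_{k=1}^{p-1}\frac{c_k}{k^3},\quad T^*=\sum_{k=1}^{p-1}\frac{c_kH_k(2)}{k},$$
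$$S^\circ=(-1)^{\frac{p-1}2}\sum_{k=0}^{(p-3)/2}\frac{c_k}{(2k+1)^316^k},\qquad Z=\sum_{k=1}^{p-1}\frac{21k-8}{k^3c_k^3}.$$

### Previous results

The following congruences have been conjectured. We consider them for $p>7$.
$$S\equiv\frac{H(1)}{p^3}-\frac7{45}pB_{p-5}\pmod{p^2},\tag{C1}$$
$$T\equiv\frac{H(1)}{3p^3}+\frac{26}{135}pB_{p-5}\pmod{p^2},\tag{C2}$$
$$S^*\equiv-\frac{2H(1)}{p^2}-\frac{13}{27}H(3)\pmod{p^4},\tag{C3}$$
$$T^*\equiv\frac{2H(1)}{3p^2}+\frac{76}{135}p^2B_{p-5}\pmod{p^3},\tag{C4}$$
$$S^\circ\equiv\frac{H(1)}{4p^2}+\frac{1}{36}p^2B_{p-5}\pmod{p^3}.\tag{C5}$$
Sun posed (C1) and (C3) in [S1], (C4) in [S2], and (C5) in [S3]. Kh. and T. Hessami Pilehrood [HP] posed (C2).

The paper [HP] proves (C1)–(C3) modulo $p$. It also determines $4S-3T$ modulo $p^2$ and $Z$ modulo $p^3$. Tauraso [Ta] later proved (C3) and (C4) modulo $p^2$. The companion of (C5) with $2k+1$ in place of $(2k+1)^3$ was proved in [HPT1], and p-analogues of Leshchiner's series in every weight were given in [HPT2]. I know of no earlier proof of any of (C1)–(C5) to the stated modulus.

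### New results

**Theorem 1.** For every prime $p>7$,
$$\begin{aligned}
S&\equiv\frac{H(1)}{p^3}+\frac{7H(3)}{54p}-\frac{H(1)^2}{p^2}+\frac{551}{1008}p^3B_{p-7}&&\pmod{p^4},\\
T&\equiv\frac{H(1)}{3p^3}-\frac{13H(3)}{81p}-\frac{2H(1)^2}{3p^2}+\frac{107}{3024}p^3B_{p-7}&&\pmod{p^4},\\
S^*&\equiv-\frac{2H(1)}{p^2}-\frac{13}{27}H(3)+\frac{1091}{252}p^4B_{p-7}&&\pmod{p^5},\\
T^*&\equiv\frac{2H(1)}{3p^2}-\frac{38}{81}H(3)+\frac{8H(1)^2}{3p}+\frac{725}{378}p^4B_{p-7}&&\pmod{p^5},\\
S^\circ&\equiv\frac{H(1)}{4p^2}-\frac5{216}H(3)-\frac{H(1)^2}{32p}-\frac{769}{64512}p^4B_{p-7}&&\pmod{p^5},\\
Z&\equiv\frac8{p^3c_p^3}-\frac1{p^2}+\frac{15H(1)}p+\frac{17}4pH(3)-45H(1)^2-\frac{477}{112}p^5B_{p-7}&&\pmod{p^6}.
\end{aligned}$$

Since $H(1)\equiv0\pmod{p^2}$ and $H(3)\equiv-\frac65p^2B_{p-5}\pmod{p^3}$, Theorem 1 implies and strengthens all of (C1)–(C5). It also sharpens Theorems 1, 2 and 5 of [HP]. We do not treat the ζ(5) congruences of that paper.

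The next result is a p-analogue, in every weight, of the series of Bailey, Borwein and Bradley [BBB] for $\zeta(2r+2)$. Its case $r=1$, read modulo $p$, is Corollary 1 of [HP].

**Theorem 2.** For $r\ge0$ and every prime $p>2r+5$,
$$[a^{2r}]\ 3\sum_{k=1}^{p-1}\frac1{c_k(k^2-a^2)}\prod_{m=1}^{k-1}\frac{m^2-4a^2}{m^2-a^2}\equiv\Bigl(1-\frac{4^{r+1}}{2r+3}\Bigr)pB_{p-2r-3}\pmod{p^2}.$$

Both theorems come from exact identities, Theorems 3 and 4 below, which hold to all orders in $p$.

The starting point is the system of WZ relations behind Markov's classical acceleration of ${}_3F_2(a,b,1;c,d;1)$. WZ pairs were applied to these congruences in [HP] and [Ta]. Our new step is to prove that the system with step $1$ is p-adically conjugate to the system with step $p$. This is a Frobenius structure in the spirit of Dwork. It was also suggested by Guillera's analogy between shifted series and supercongruences (see [Gu]).

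## 2. Preliminaries

### Power series

Give $x,y,z,t,a,b$ degree 1, and give $\alpha=a^2$ and $\beta=b^2$ degree 2. For a power series $F$ over $\mathbb Q_p$, let $v(F)$ be the infimum of $v_p(\text{coefficient})+\text{degree}$ over its monomials.

Let $R$ be the ring of series in $x,y,z,\beta$ for which these numbers tend to infinity. It is the Tate algebra in $x/p,y/p,z/p,\beta/p^2$. Thus $R$ is a complete domain, $v(FF')=v(F)+v(F')$, and shifting $x$, $y$ or $z$ by $p$ preserves $v$.

For $m\ge0$, let $R_m$ consist of those $F\in R$ whose homogeneous part of degree $d$ has $v\ge\min(d,m)$ for every $d$. Equivalently, $F$ is a polynomial over $\mathbb Z_p$ plus an element with $v\ge m$. This is a closed subring containing $\mathbb Z_p[[x,y,z,\beta]]$. We use the same notation for other sets of variables.

### The gamma function

We use the following standard facts about Morita's function $\Gamma_p$ and the values $\zeta_w=L_p(w,\omega^{1-w})$ for odd $w\ge3$; see [Co, Ch. 11] and [Ro, Ch. 7]. For $u\in p\mathbb Z_p$ we have $\Gamma_p(u)\equiv1\pmod p$ and
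$$\Gamma_p(u+p)=-\Gamma_p(u)\prod_{j=1}^{p-1}(u+j),\qquad\log\Gamma_p(u)=\lambda u-\sum_{w=3,5,\dots}\frac{\zeta_w}wu^w,\tag{1}$$
where $\lambda$ is a constant. Always $v_p(\zeta_w)\ge-1-v_p(w-1)$. For $w\le p-2$ we have $\zeta_w\in\mathbb Z_p$ and $\zeta_w\equiv B_{p-w}/w\pmod p$.

Take logarithms in the first formula of (1) and compare the coefficients of $u$ and $u^3$. For $p>7$ this gives
$$\begin{aligned}H(1)&\equiv-p^2\zeta_3-p^4\zeta_5-p^6\zeta_7\pmod{p^8},\\ H(3)&\equiv-6p^2\zeta_5-15p^4\zeta_7\pmod{p^6}.\end{aligned}\tag{2}$$

Write $h=(x,y,z)=(h_1,h_2,h_3)$. Let $P_w$ be the sum of the $w$th powers of the nine linear forms
$$x\pm b,\quad y\pm b,\quad z\pm b,\quad-x-y,\quad-x-z,\quad-y-z.\tag{3}$$
These forms have sum zero. Define
$$G=\frac{\prod_i\Gamma_p(h_i+b)\Gamma_p(h_i-b)}{\prod_{i<j}\Gamma_p(h_i+h_j)}=\exp\Bigl(-\sum_{w=3,5,\dots}\frac{\zeta_w}wP_w\Bigr).$$
The terms of the exponent with $w<p$ have integral coefficients. The others have $v\ge w-1-v_p(w(w-1))\ge p-2$. So the exponent lies in $R_{p-2}$ and has $v\ge3$. In the exponential series, the terms of index $n\ge p$ have $v\ge2n$. Hence $G$ is a unit of $R$, and $G\in R_{p-2}$.

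### Transport

Let $e_1,e_2,e_3$ be the unit vectors. For $\{i,j,k\}=\{1,2,3\}$ put
$$n_i=h_i^2-\beta,\qquad d_i=(h_i+h_j)(h_i+h_k).$$
Also put
$$s_1=x+y+z,\qquad s_2=xy+xz+yz,\qquad\Pi=(x+y)(x+z)(y+z).$$

Fix $\epsilon\in\{1,p\}$ and functions $u_1,u_2,u_3$. To the step from $h$ to $h-\epsilon e_i$ attach the affine map
$$X\mapsto\frac{u_i(h)+n_i(h)X}{d_i(h)}.$$
A step in direction 2 followed by a step in direction 1 gives
$$X\mapsto\frac{d_2\,u_1(h-\epsilon e_2)+n_1u_2+n_1n_2X}{(x+y-\epsilon)\Pi},\tag{4}$$
where omitted arguments are $h$. Consequently the steps commute if and only if
$$d_i\,u_j(h-\epsilon e_i)-n_iu_j=d_j\,u_i(h-\epsilon e_j)-n_ju_i\quad\text{for all }i,j.\tag{5}$$

Condition (5) holds for $u_1=u_2=u_3=1$, because $d_i-n_i=s_2+\beta$ for every $i$. With this choice, and for $h'\in h-\epsilon\mathbb Z_{\ge0}^3$, let $\tau^\epsilon_{h',h}$ be the composite of the steps along any descending path from $h$ to $h'$. It does not depend on the path.

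## 3. The conjugacy

Define operators on $R$ by
$$D_iF=d_i\,F(h-pe_i)-n_iF.$$
They commute. For example, $d_1(h)d_2(h-pe_1)=(x+y-p)\Pi$ is symmetric in $x,y$, and $n_i$ does not involve $h_j$ for $j\ne i$. Put
$$\sigma_i=\sum_{j=0}^{p-1}\prod_{l=1}^j\frac{d_i(h-(l-1)e_i)}{n_i(h-le_i)}\in\mathbb Z_p[[x,y,z,\beta]],\qquad f_i=G\sigma_i-1\in R_{p-2}.$$

**Theorem 3.** There is a unique $Y\in R$ with $D_iY=f_i$ for $i=1,2,3$. It is symmetric in $x,y,z$ and lies in $R_{p-4}$. If $\Phi_h(X)=(X+Y(h))/G(h)$, then
$$\tau^1_{h',h}\circ\Phi_h=\Phi_{h'}\circ\tau^p_{h',h}\qquad(h'\in h-p\mathbb Z_{\ge0}^3).\tag{6}$$

*Proof.* **Compatibility.** Let $h'=h-pe_i$. By (1),
$$\frac{G(h)}{G(h')}=\prod_{l=1}^{p-1}\frac{n_i(h-le_i)}{d_i(h-le_i)}.\tag{7}$$
Composing $p$ unit steps therefore gives
$$G(h')\,\tau^1_{h',h}\bigl(X/G(h)\bigr)=\frac{1+f_i+n_iX}{d_i}.\tag{8}$$
Thus (6) for $h'=h-pe_i$ is equivalent to $D_iY=f_i$. The general case of (6) follows by composition.

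The steps (8) commute, since $\tau^1$ is independent of the path. So (5) holds with $\epsilon=p$ for $u_i=1+f_i$, as well as for $u_i=1$. Subtracting gives
$$D_if_j=D_jf_i.$$

**Division by $D_1$.** Write $D_i=\beta+L_i$, where $L_iF=d_iF(h-pe_i)-h_i^2F$. The operator $L_i$ commutes with multiplication by $\beta$ and raises $v$ by at least 2. For $F=\sum_k\beta^kF_k(x,y,z)$ put
$$\rho F=\sum_k\sum_{j=0}^{k-1}\beta^j(-L_1)^{k-1-j}F_k.$$
This converges in $R$, and $v(\rho F)\ge v(F)-2$. Moreover, $\rho$ preserves polynomials over $\mathbb Z_p$. Telescoping gives
$$\rho D_1=\mathrm{id},\qquad F-D_1\rho F=\sum_k(-L_1)^kF_k.$$
In particular:

$(*)$ If $D_1F$ does not involve $\beta$, then $F=0$.

This proves uniqueness.

**Existence.** Put $Y=\rho f_1\in R_{p-4}$ and $g_i=f_i-D_iY$. Then $g=g_1$ does not involve $\beta$, and $D_1g_j=D_jg$. Hence
$$D_1(g_j-g)=(L_j-L_1)g.$$
By $(*)$, $g_j=g$ and $L_jg=L_1g$. Dividing $L_1g=L_2g$ by $x+y$ gives
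$$(x+z)\,g(h-pe_1)-(y+z)\,g(h-pe_2)=(x-y)\,g(h).\tag{9}$$

On the locus $y=-x$, $\beta=x^2$ we have $d_1=n_1=0$, $\sigma_1=1$ and $G=1$. So $g$ vanishes there. Since $g$ does not involve $\beta$, it vanishes on the plane $x+y=0$.

By (9) and induction, $g$ vanishes on the plane $x+y=jp$ for every integer $j\ge0$. The union of these planes is dense in $(p\mathbb Z_p)^3$. Hence $g=0$, and $D_iY=f_i$ for all $i$.

Permuting $x,y,z$ permutes the three equations, so $Y$ is symmetric by uniqueness. ∎

We may specialize the variables in (6) whenever no denominator on the chosen paths becomes identically zero.

### Two functional equations

Put $\pi_w(z,\beta)=(z+b)^w+(z-b)^w$ and
$$\kappa_w(z,\xi,\beta)=\frac{\pi_w(z,\xi)-\pi_w(z,\beta)}{w(\xi-\beta)}.$$
Explicitly,
$$\kappa_3=2z,\qquad\kappa_5=4z^3+2z(\xi+\beta),\qquad\kappa_7=6z^5+10z^3(\xi+\beta)+2z(\xi^2+\xi\beta+\beta^2).$$

On $y=-x$ we have $d_1=0$ and $\sigma_1=1$. The equation $D_1Y=f_1$ and the definition of $G$ then give
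$$Y=\frac{1-G}{x^2-\beta},\qquad\log G=(x^2-\beta)\sum_w\zeta_w\kappa_w(z,x^2,\beta)\qquad(y=-x).\tag{10}$$
In particular, $G=1$ and $Y=0$ at $(x,-x,0)$, so $\Phi_{(x,-x,0)}$ is the identity.

Next define the involution
$$\iota(x,y,z;b)=\Bigl(-x-\frac{y+z}2,\ \frac{y+z}2+b,\ \frac{y+z}2-b;\ \frac{y-z}2\Bigr).$$
By the symmetry of $Y$, the series $Y^\iota=Y\circ\iota$ is even in $b$, so it lies in $R$.

**Lemma 1.** We have $n_1Y+d_1Y^\iota=1-G$.

*Proof.* Drop the index 1, and write $F^+=F(h+pe_1)$. The map $\iota$ permutes the forms (3), so it fixes $G$. It also interchanges $n$ and $d$, and $\iota(h+le_1)=\iota h-le_1$. Put
$$J=\sum_{j=1}^{p-1}\frac{\prod_{l=1}^{j-1}n(h+le_1)}{\prod_{l=1}^jd(h+le_1)}\in R.$$
Then $\sigma\circ\iota=1+nJ$. Reversing the order of summation and using (7) gives $G^+\sigma^+=G^++d^+GJ$.

The equation $DY=f$, taken at $\iota h$ and at $h+pe_1$, therefore reads
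$$n(Y^\iota)^+-dY^\iota=G-1+nGJ,\qquad d^+Y-n^+Y^+=G^+-1+d^+GJ.$$
Put $E=G-1+nY+dY^\iota$ and $M=Y+(Y^\iota)^+-GJ$. The two equations say that $E=nM$ and $E^+=d^+M$. Thus $n^+M^+=d^+M$, that is, $DM=0$. By $(*)$, $M=0$, and so $E=0$. ∎

## 4. Exact formulas for the truncated series

Put $h(t)=(t+a,t-a,0)$, $G_t=G(h(t))$ and $Y_t=Y(h(t))$. By symmetry, $G_t$ and $Y_t$ are series in $t,\alpha,\beta$. Define
$$Q(t)=3t^2+\alpha-\beta,\qquad N(t)=t^4-2(\alpha+\beta)t^2+(\alpha-\beta)^2,$$
$$V(t)=\frac{Q(t)(1-G_t)-N(t)Y_t}{2t(t^2-\alpha)}.$$

The numerator of $V$ vanishes at $t=0$. It also vanishes at $t=\pm a$: there $N=-\beta Q$, while $1-G_t=-\beta Y_t$ by (10) and symmetry. So $V$ is a convergent power series in $t,\alpha,\beta$.

**Theorem 4.** For every prime $p\ge5$, with $\nu=(p-1)/2$,
$$\sum_{k=1}^{p-1}\frac{Q(k)\prod_{m=1}^{k-1}N(m)}{(2k)!\prod_{m=1}^k(m^2-\alpha)}=\frac{V(p)}p,\tag{11}$$
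$$\sum_{k=1}^{p-1}\frac{Q(k)\,(2k-1)!\prod_{m=1}^{k-1}(m^2-\alpha)}{\prod_{m=1}^kN(m)}=pY_{-p}-V(0),\tag{12}$$
$$\sum_{k=0}^{\nu-1}\frac{Q(k+\frac12)\prod_{m=0}^{k-1}N(m+\frac12)}{(2k+1)!\prod_{m=0}^k\bigl((m+\frac12)^2-\alpha\bigr)}=(-1)^\nu\,V(p/2).\tag{13}$$
Moreover, at $h=(p,p,p)$ and $\beta=0$ we have $G=8/c_p^3$ and
$$Z=\frac G{p^3}-\frac1{p^2}-\frac{21(G-1)}{8p^2}-\frac Y8.\tag{14}$$

For $\beta=0$, the left side of (11) is twice the truncation of Leshchiner's series. For $\beta=\alpha$, it is the sum in Theorem 2.

*Proof.* By (4),
$$\tau^\epsilon_{h(t-\epsilon),h(t)}(X)=\frac{Q(t)+N(t)X}{2t(2t-\epsilon)(t^2-\alpha)}.\tag{15}$$
Put $X_t=-G_tQ(t)/N(t)-Y_t$. Then
$$\Phi_{h(t)}(X_t)=-\frac{Q(t)}{N(t)},\qquad Q(t)+N(t)X_t=2t(t^2-\alpha)V(t).$$
In particular, $\tau^1$ carries $\Phi_{h(t)}(X_t)$ to the value $0$ at $h(t-1)$.

**Proof of (11) and (12).** Write $\mu(t)=2t(2t-1)(t^2-\alpha)$. Applying (6) to $X_t$, from $h(t)$ to $h(t-p)$, gives
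$$\sum_{k=1}^{p-1}\frac{Q(t-p+k)\prod_{m=1}^{k-1}N(t-p+m)}{\prod_{m=1}^k\mu(t-p+m)}=\frac1{G_{t-p}}\Bigl(\frac{V(t)}{2t-p}+Y_{t-p}\Bigr).$$
At $t=p$ this is (11).

At $t=0$, replace $k$ by $p-k$. The left side becomes $C$ times the left side of (12), where $C=\prod_{m=1}^{p-1}N(m)/\mu(-m)$. By (1), $1/G_{-p}=G_p=pC$. This proves (12).

**Proof of (13).** Transport the value $\Phi_{h(p/2)}(X_{p/2})$ by $\tau^1$ to all points
$$h(p/2)-ie_1-je_2\qquad(i,j\ge0,\ i+j\le p).$$
No denominator vanishes. Call the resulting function $F$, and put
$$I(x)=\frac{1+(x^2-\beta)F(x,-x,0)}x.$$
The two unit steps out of $(x+1,-x,0)$ show that
$$I(x)=-I(x+1)=\frac{x^2+x+1-\beta+(x^2-\beta)((x+1)^2-\beta)F(x+1,-x,0)}{x(x+1)}.$$
Hence $I(a+\frac12)=(-1)^\nu I(a+\frac p2)$. Taking $x=a-\frac12$ also gives
$$I(a+\tfrac12)=\frac{Q(\frac12)+N(\frac12)F(h(\frac12))}{\frac14-\alpha}.$$
By (15) and $F(h(\frac p2-1))=0$, this is the left side of (13).

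On the other hand, $\Phi$ is the identity at $h(\frac p2)-pe_2=(a+\frac p2,-a-\frac p2,0)$. By (6), the value of $F$ there is
$$\frac{1+((\frac p2-a)^2-\beta)X_{p/2}}{p(\frac p2-a)}.$$
Therefore
$$I(a+\tfrac p2)=\frac{Q(\frac p2)+N(\frac p2)X_{p/2}}{p(\frac{p^2}4-\alpha)}=V(p/2),$$
which proves (13).

**Proof of (14).** Let $\beta=0$. A step in direction 3 followed by (4) shows that the transport from $(t,t,t)$ to $(t-\epsilon,t-\epsilon,t-\epsilon)$ is
$$X\mapsto\frac{21t-8\epsilon+t^3X}{8(2t-\epsilon)^3}.$$
Apply (6) to $X=0$, from $(p,p,p)$ to $(0,0,0)$. This gives
$$Z+\frac{21p-8}{p^3c_p^3}+\frac{Y}{c_p^3G}=\frac{13}{8p^2}.$$
Since $G=\Gamma_p(p)^6/\Gamma_p(2p)^3=8/c_p^3$, this is (14). ∎

## 5. The Taylor expansion of Y

We need one further published result. For $p>7$,
$$H(1,2,2,2)\equiv\tfrac{27}{16}B_{p-7}\pmod p.\tag{16}$$
This is a case of the evaluation of $H(\{2\}^m,1,\{2\}^n)$ in [HPT2, §4]. It affects only the $B_{p-7}$ terms of Theorem 1.

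**Proposition 2.** Let $p>7$. Up to an error with $v\ge6$,
$$\begin{aligned}
Y={}&-2\zeta_3s_1-\zeta_5\bigl(4s_1^3+2s_1(\beta-s_2)-\tfrac92\Pi\bigr)+\zeta_3^2\bigl(2s_1^2(s_2+\beta)-3s_1\Pi\bigr)\\
&-\zeta_7\bigl(6s_1^5+10s_1^3(\beta-s_2)+2s_1(s_2^2-s_2\beta+\beta^2)\bigr)\\
&+\zeta_7\Pi\bigl(9s_1^2+27\beta-\tfrac{141}{16}(s_2+\beta)\bigr).
\end{aligned}$$
The error is a constant multiple of $(s_2+\beta)\Pi$ plus terms of degree at least 6.

*Proof.* Since $Y\in R_7$, its part of degree at least 6 has $v\ge6$. It remains to find the part of degree at most 5.

On $y=-x$ we have $s_1=z$ and $s_2=-x^2$. By (10), $Y$ agrees there through degree 5 with
$$Y^0=-\sum_{w=3,5,7}\zeta_w\kappa_w(s_1,-s_2,\beta)+2\zeta_3^2s_1^2(s_2+\beta).$$
A symmetric polynomial that vanishes on $x+y=0$ is divisible by $\Pi$. So, through degree 5,
$$Y=Y^0+\Pi\bigl(\gamma_0+\gamma_1s_1+\gamma_2s_1^2+\gamma_3\beta+\gamma_4(s_2+\beta)\bigr)$$
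for some constants $\gamma_i$.

**The constants $\gamma_0,\dots,\gamma_3$.** The points $(-t,2t+b,2t-b;b)$ are fixed by $\iota$. At these points
$$s_1=3t,\qquad s_2=-\beta,\qquad\Pi=4t(t^2-\beta).$$
There, Lemma 1 and the definition of $G$ give
$$Y=\frac{1-G}{2(t^2-\beta)},\qquad\log G=(t^2-\beta)\sum_w(2^w-2)\zeta_w\kappa_w(t,t^2,\beta).$$
The homogeneous parts, written at $t=1$, are as follows.

| degree | $Y$ | $Y^0$ | $(Y-Y^0)/\Pi$ |
|---|---|---|---|
| 3 | $-\zeta_5(90+30\beta)$ | $-\zeta_5(108+12\beta)$ | $\frac92\zeta_5$ |
| 4 | $-36\zeta_3^2(1-\beta)$ | $0$ | $-9\zeta_3^2$ |
| 5 | $-\zeta_7(1134+756\beta+126\beta^2)$ | $-\zeta_7(1458+540\beta+18\beta^2)$ | $\zeta_7(81+27\beta)$ |

Hence $\gamma_0=\frac92\zeta_5$, $\gamma_1=-3\zeta_3^2$, $\gamma_2=9\zeta_7$ and $\gamma_3=27\zeta_7$.

**The constant $\gamma_4$.** Set $x=\beta=0$, $s=y+z$ and $q=yz$. Then $D_1Y=f_1$ reads
$$q\,Y(-p,y,z)=G\cdot\Bigl(1+q\sum_{j=1}^{p-1}\frac1{j^2}\prod_{l=1}^{j-1}\Bigl(1-\frac sl+\frac q{l^2}\Bigr)\Bigr)-1,$$
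where $G=1+s(\zeta_3q-\zeta_5q^2+\zeta_7q^3-\cdots)+O(s^2)$.

Compare the coefficients of $sq^3$. The part of $Y$ of degree at least 6 has $v\ge6$, so it contributes a multiple of $p$. Thus, modulo $p$,
$$\gamma_4-2\zeta_7\equiv\zeta_7-\zeta_5H(2)+\zeta_3H(2,2)-H(1,2,2,2)-H(2,1,2,2)-H(2,2,1,2).$$
Here $H(2)\equiv0$ and $2H(2,2)=H(2)^2-H(4)\equiv0$. The substitution $k_i\mapsto p-k_i$ gives $H(2,1,2,2)\equiv-H(2,2,1,2)$. By (16) and $B_{p-7}\equiv7\zeta_7$,
$$\gamma_4\equiv\bigl(3-\tfrac{189}{16}\bigr)\zeta_7=-\tfrac{141}{16}\zeta_7\pmod p.\qquad∎$$

## 6. Proof of Theorem 1

Let $p>7$. Write $F\approx_mF'$ if $F-F'$ is the sum of an element of the ideal $(\alpha,\beta)^2$ and an element with $v\ge m$. After substituting a value in $p\mathbb Z_p$ for $t$, the coefficients of $\alpha$ in $F$ and $F'$ then agree modulo $p^{m-2}$. The same holds for the coefficients of $\beta$.

Put $\eta=\alpha+2\beta$. The definition of $G$, together with $G\in R_9$, gives
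$$G_t-1\approx_8\zeta_3(2t^3-2t\eta)+\zeta_5(6t^5-4t^3\eta)+\zeta_3^2(2t^6-4t^4\eta)+\zeta_7(18t^7-6t^5\eta).$$
At $h(t)$ we have $s_1=2t$, $s_2=t^2-\alpha$ and $\Pi=2t(t^2-\alpha)$. So Proposition 2 gives
$$\begin{aligned}Y_t\approx_6{}&-4\zeta_3t-\zeta_5t(19t^2+13\alpha+4\beta)-4\zeta_3^2t^2(t^2-\alpha-2\beta)\\&-\tfrac18\zeta_7t^3(493t^2+870\alpha+317\beta).\end{aligned}\tag{17}$$

Each homogeneous part of the numerator of $V$ is divisible by $2t(t^2-\alpha)$, and this polynomial has $v=3$. So the part of $V$ of degree at least 7 has $v\ge7$. The error in $\gamma_4$ also contributes a term with $v\ge7$. Substituting the two expansions above gives
$$\begin{aligned}V(t)\approx_7{}&\zeta_3(-t^2-3\alpha+3\beta)+\zeta_5t^2(\tfrac12t^2-9\alpha-2\beta)\\&+\zeta_3^2t^3(-t^2-2\alpha+5\beta)+\tfrac1{16}\zeta_7t^4(61t^2-55\alpha-237\beta).\end{aligned}\tag{18}$$

Now expand the left sides of (11)–(13) to first order in $\alpha,\beta$.

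- In (11), the coefficient of $\alpha$ is $4S-3T$, and that of $\beta$ is $-S-6T$.
- In (12), the coefficient of $\alpha$ is $\frac12(4S^*+3T^*)$, and that of $\beta$ is $\frac12(-S^*+6T^*)$.
- In (13), twice the coefficient of $\alpha$ minus the coefficient of $\beta$ is $36(-1)^\nu S^\circ$.

Together with (17) and (18), these relations give the first five rows of the table below.

For the sixth row, use (14). At $h=(p,p,p)$ and $\beta=0$ we have
$$\begin{aligned}G-1&\equiv6p^3\zeta_3+18p^5\zeta_5+18p^6\zeta_3^2+54p^7\zeta_7\pmod{p^8},\\
Y&\equiv-6p\zeta_3-54p^3\zeta_5-18p^4\zeta_3^2-\tfrac{531}2p^5\zeta_7\pmod{p^6}.\end{aligned}$$
The last four rows follow from (2) and $B_{p-7}\equiv7\zeta_7\pmod p$.

Each row expresses its first entry modulo $p^5$ as a linear combination of the column headings.

| | $\zeta_3$ | $p^2\zeta_5$ | $p^3\zeta_3^2$ | $p^4\zeta_7$ |
|---|---|---|---|---|
| $pS$ | $-1$ | $-16/9$ | $-1$ | $127/144$ |
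| $pT$ | $-1/3$ | $17/27$ | $-2/3$ | $1003/432$ |
| $S^*$ | $2$ | $44/9$ | $0$ | $1423/36$ |
| $T^*$ | $-2/3$ | $58/27$ | $8/3$ | $1069/54$ |
| $S^\circ$ | $-1/4$ | $-1/9$ | $-1/32$ | $127/9216$ |
| $\frac1p\bigl(Z-\frac8{p^3c_p^3}+\frac1{p^2}\bigr)$ | $-15$ | $-81/2$ | $-45$ | $-1737/16$ |
| $H(1)/p^2$ | $-1$ | $-1$ | $0$ | $-1$ |
| $H(3)$ | $0$ | $-6$ | $0$ | $-15$ |
| $H(1)^2/p$ | $0$ | $0$ | $1$ | $0$ |
| $p^4B_{p-7}$ | $0$ | $0$ | $0$ | $7$ |

Writing each of the first six rows as a combination of the last four gives Theorem 1. ∎

As a numerical check, take $p=11$ and multiply the congruence for $S$ by $11$. Both sides are then $35404$ modulo $11^5$.

## 7. Proof of Theorem 2

Set $\beta=\alpha$, so that $Q=3t^2$ and $N=t^2(t^2-4\alpha)$. By (11), the sum in Theorem 2, including its factor 3, equals $W(p)$, where
$$W(t)=\frac{V(t)}t=\frac{3(1-G_t)-(t^2-4\alpha)Y_t}{2(t^2-\alpha)}.$$
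The numerator lies in $R_{p-2}$ and vanishes at $t=0$ and $t=\pm a$. Hence $W\in R_{p-4}$ and $W(0)=0$.

Since $p$ is odd and $p>2r+5$, we have $2r+2\le p-4$. So the monomials $t^i\alpha^r$ with $i\ge2$ contribute multiples of $p^2$ to $[\alpha^r]W(p)$. Let a prime denote $\partial/\partial t$ at $t=0$. Then
$$[\alpha^r]W(p)\equiv p\,[\alpha^r]W'\pmod{p^2},\qquad W'=\frac{3G'}{2\alpha}-2Y'.$$
The definition of $G$ gives
$$G'=-2\sum_{j\ge1}(4^j-1)\zeta_{2j+1}\alpha^j.$$

To find $Y'$, apply Lemma 1 at $(0,t+a,t-a;a)$:
$$1-G_t=-\alpha Y_t+(t^2-\alpha)\,Y(-t,t+a,t-a).$$
Differentiating at $t=0$ and using symmetry gives $2Y'=G'/\alpha+U$, where $U=\partial_zY(a,-a,z)|_{z=0}$.

Since $\beta=\alpha$, formula (10) gives $Y(a,-a,z)=-\sum_w\zeta_w\kappa_w(z,\alpha,\alpha)$. Hence
$$U=-2\sum_{j\ge1}j\,\zeta_{2j+1}\alpha^{j-1}.$$
Therefore
$$W'=\frac{G'}{2\alpha}-U=\sum_{j\ge1}(2j+1-4^j)\,\zeta_{2j+1}\alpha^{j-1}.$$
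Take $j=r+1$ and use $\zeta_{2r+3}\equiv B_{p-2r-3}/(2r+3)\pmod p$. ∎
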